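\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{MainCorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Problem}{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathsf S}
\newcommand{\A}{\mathsf A}
\newcommand{\W}{\mathsf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cl}{\mathcal C}
\newcommand{\cc}{\mathsf c}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
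\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Restrictions of bounded length]{Restrictions of bounded length for
symmetric and alternating groups and their double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C20, 20C25, 20C30, 20B35}

\begin{abstract}
Let $G$ be a symmetric or alternating group of degree $n$, or a double cover
of one, and let $L$ be an irreducible $G$-module. For every $k$ we prove a
structure theorem, uniform in the characteristic, for the pairs $(H,L)$ in
which $H$ is an arbitrary subgroup and $L\da_H$ has at most $k$ composition
factors. Either $H$ contains an alternating group of degree close to $n$, or
$L$ is close to a trivial, sign or basic spin module, or the pair lies in an
exceptional family confined to small characteristic. For $k=1$ this is the
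setting of the irreducible restriction problem.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p\geq0$. Let $G$ be
one of the groups $\s_n$, $\A_n$ or their Schur double covers $\hat\s_n$,
$\hat\A_n$, and let $\pi:G\to\s_n$ be the natural map. The Aschbacher--Scott
program \cite{As,Sc} on maximal subgroups of classical groups asks which
irreducible $\F G$-modules $L$ stay irreducible over a subgroup $H$.

For $\s_n$ and $\A_n$ the answer is due to Saxl \cite{Sa} when $p=0$, to
Brundan, Kleshchev and Sheth \cite{BK2,KSh} when $p>3$, and to Kleshchev,
Morotti and Tiep \cite{KMT1} when $p=2,3$. The double covers were studied by
Kleidman and Wales \cite{KW}, by Kleshchev and Tiep \cite{KT}, and recently by
Kleshchev, Morotti and Tiep \cite{KMT2}. The results of \cite{KMT1,KMT2} are
complete apart from the basic spin modules.

These papers usually prove reducibility by finding one non-scalar
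endomorphism, or a few composition factors. They leave open how badly
$L\da_H$ must break up.

\begin{Problem}
Given $k$, describe the pairs $(H,L)$ such that $L\da_H$ has at most $k$
composition factors, counted with multiplicity.
\end{Problem}

To state our answer we need two notions. The module $L$ is a summand of an
irreducible $\F\s_n$-module, or of an irreducible spin
$\F\hat\s_n$-supermodule, which we call $D$. The \emph{depth} $\de(L)=\de(D)$ is
the least $d$ such that the restriction of $D$ to degree $n-d$ has a trivial,
sign or basic spin submodule. For $p=0$, the depth of the module labelled by
$\la$ is $n-\max(\la_1,\la_1')$ in the non-spin case and $n-\la_1$ in the spin
case.

For $p>0$, the module $D$ is labelled by a restricted partition (a restricted
$p$-strict partition in the spin case), see \S\ref{SSIrr}. A partition is
\emph{$c$-rectangular} if its parts are at most $c$, and at most one value
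occurs as a part more than $c$ times. We write $\s_\De$ and $\A_\De$ for the
symmetric and alternating groups on a subset $\De$ of
$\Omega=\{1,\dots,n\}$.

\begin{MainTheorem}\label{TA}
For every $k$ there is a constant $c=c(k)$, independent of $n$ and $\F$, with
the following property. Let $G\in\{\s_n,\A_n,\hat\s_n,\hat\A_n\}$, let $L$ be an
irreducible $\F G$-module, and let $H\leq G$. If $L\da_H$ has at most $k$
composition factors, then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\pi(H)\geq\A_\De$ for some $\De$ with $|\De|\geq n-c$;
\item $\de(L)\leq c$;
\item $0<p\leq c$, the label of $D$ is $c$-rectangular, and $\pi(H)$ has a
normal subgroup $\A_{\De_1}\times\dots\times\A_{\De_r}$ of index at most $c$.
Here $2\leq r\leq c$, and the disjoint sets $\De_i$ cover all but at most $c$
points.
\end{enumerate}
\end{MainTheorem}

The number of modules in (ii) and (iii) does not grow with $n$:

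\begin{MainCorollary}
For every $k$ there is $c'$ such that, for all $n$ and $\F$, all but at most
$c'$ irreducible $\F G$-modules have more than $k$ composition factors on every
subgroup that does not satisfy {\rm(i)}.
\end{MainCorollary}

None of the three cases can be dropped, see \S\ref{SSEx}. For $p=0$, every
module in (ii) has bounded length on $\s_a\times\s_{n-a}$. Case (iii) occurs
for every $p\geq5$, and already for $k=2$: when $p=5$, the module $D^{(m,m)}$
has at most two composition factors on each $\s_a\times\s_{2m-a}$.

Case (ii) places no condition on $H$. Our second theorem supplies one.

\begin{MainTheorem}\label{TB}
Let $G=\s_n$ or $\hat\s_n$ with $n>10$, and let $L$ be an irreducible
$\F G$-module which is neither one-dimensional nor basic spin. If $L\da_H$ has
at most $k$ composition factors, then $\pi(H)$ has at most $10^5k^4$ orbits on
the $2$-subsets of $\Omega$.
\end{MainTheorem}

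Both theorems give necessary conditions. We do not compute $c(k)$, so for $k=1$
Theorem~\ref{TA} does not replace the exact lists cited above. Nor do we
determine exactly which $c$-rectangular labels occur in (iii).

We comment on the proof and its sources. As in \cite{BK2,KT,KMT2}, we detect
endomorphisms by applying column antisymmetrizers to elements of the group
algebra. The element $y$ of \S\ref{SSDiff} appears in \cite[\S10.2]{KMT2}. We
use many disjoint copies of it, in the spirit of the rank theory of Kleshchev,
Larsen and Tiep \cite{KLT}. This does not suffice for spin modules and
$\s_2\wr\s_{n/2}$ in small characteristic. There we construct a long chain of
submodules instead. The main new ingredient is \S\ref{SSStable}, which combines
Xu's form of the Mullineux algorithm with an iteration modelled on the strong
regularity lemma of \cite{AFKS}. The classification of finite simple groups is
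used only in Lemma~\ref{LPrimGps}.

\section{Generalities}

\subsection{Algebras and modules}\label{SSAlg}
We treat two cases together. In the \emph{linear case}, $\cA_n=\F\s_n$,
regarded as purely even. In the \emph{spin case}, $p\neq2$ and $\cA_n=\cT_n$ is
the twisted group algebra \cite[\S13.1]{K}. It is generated by odd elements
$t_{ab}=-t_{ba}$ lifting the transpositions. For distinct $a,b,c,d$ they satisfy
\[
t_{ab}^2=1,\qquad t_{ab}t_{bc}t_{ab}=t_{ca},\qquad t_{ab}t_{cd}=-t_{cd}t_{ab}.
\]
In the spin case ``module'' means supermodule, and a permutation of odd order
is identified with its lift of odd order.

We call $n$ the \emph{degree} of an $\cA_n$-module. The irreducible
$\cA_n$-modules are self-dual. Every irreducible $\F G$-module $L$ is a summand
of an irreducible $\cA_n$-module $D$. Moreover $D\da_G$ is $L$ or $L\oplus L'$,
where $L'$ is the twist of $L$ by $\sgn$ or by an odd permutation
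\cite[\S12.2]{K}.

The group $\s_n$ acts on $\cA_n$ by conjugation and preserves the annihilator
of every module. For $K\leq\s_n$, let $\ell_K(V)$ be the composition length of
$V$ over the subalgebra spanned by the lifts of $K$. The even endomorphisms of
a module of length $\ell$ form a space of dimension at most $\ell^2$. Hence:
\begin{equation}\label{EEnd}
\parbox{0.8\textwidth}{if $r$ even $K$-invariant elements of $\cA_n$ are
linearly independent as operators on $V$, then $r\leq\ell_K(V)^2$.}
\end{equation}

An outer tensor product of two irreducible modules is a sum of at most two
copies of an irreducible module, and all irreducible modules of the tensor
product algebra arise in this way \cite[Lemma 12.2.13]{K}. Write
$\De^c=\Omega\setminus\De$. It follows that $V\da_{\s_\De}$ has at most
$\ell_{\s_\De\times\s_{\De^c}}(V)$ non-isomorphic composition factors, and that
each of them, say $D_1$, satisfies
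\begin{equation}\label{EFactor}
\ell_K(D_1)\leq2\,\ell_{K\times\s_{\De^c}}(V)\qquad(K\leq\s_\De).
\end{equation}

\subsection{Basic modules and depth}
Put $\ka_{abc}=(a,b,c)+(a,c,b)\in\cA_n$, so that $\ka_{abc}^2=\ka_{abc}+2$.
Suppose that we are in the spin case or that $p=2$. The relations
$\ka_{abc}=-1$ imply the relations of a Clifford algebra among the Coxeter
generators. So there is only one irreducible module on which they hold. This is
the \emph{basic} (spin) module, cf.\ \cite{Wa}.

The trivial, sign and basic modules will be called \emph{ground modules}. Thus
$\de(D)$ is the least $d$ such that $D$ is a quotient of an induced module
$B\ua^{\s_n}$, with $B$ a ground module of degree $n-d$.

We fix an even idempotent $e\in\cA_6$ with the following property.
\begin{equation}\label{Ee}
\parbox{0.8\textwidth}{An irreducible module of degree at least $6$ is killed
by $e$ if and only if it is one-dimensional (linear case) or basic (spin case).}
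\end{equation}
In the linear case take $e=\frac12(1-(1,2)(3,4))$ if $p\neq2$, and
$e=\ka_{123}$ if $p=2$. In the spin case take $e=\frac13(1+\ka_{123})$ if
$p\neq3$. If $p=3$, take an even idempotent acting as $0$ on the basic
$\cT_6$-module and as $1$ on every other irreducible $\cT_6$-module. Then
\eqref{Ee} holds because a non-basic irreducible module has a non-basic
composition factor in degree $6$ \cite[Lemma 2.4]{KT}.

For an even $u\in\cA_6$ and $6r\leq n$, let $u^{[r]}$ be the product of the
copies of $u$ on $\{6i-5,\dots,6i\}$ for $1\leq i\leq r$. These copies commute.

\begin{Lemma}\label{LKill}
Let $6(d+1)\leq n$. If $u$ kills a module $B$ of degree $n-d$, then $u^{[d+1]}$
kills $B\ua^{\s_n}$.
\end{Lemma}
\begin{proof}
The induced module is a sum of translates $gB$. One of the $d+1$ copies of $u$
is supported in $g\{1,\dots,n-d\}$, and this copy kills $gB$.
\end{proof}

\subsection{Irreducible modules}\label{SSIrr}
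In characteristic $0$ the irreducible modules are the $S^\la$, with $\la$ a
partition, and in the spin case the $S(\la)$, with $\la$ strict. In either case
the module labelled by $\mu$ occurs in the restriction of the module labelled
by $\la$ exactly when $\mu\subseteq\la$.

We use the following facts from \cite[\S\S3,7,9]{St}. The character of the
supermodule $S(\mu)$ vanishes over permutations of even order. The character of
the basic module $S(n)$ is non-zero over every permutation of odd order. Also
\begin{equation}\label{EStem}
[S(n)\otimes S(\mu):S^\nu]\neq0\iff[S(n)\otimes S^\nu:S(\mu)]\neq0
\ \Longrightarrow\ \nu\unlhd\mu\text{ and }\nu'\unlhd\mu .
\end{equation}

Let $\Cl_n$ be the Clifford superalgebra on odd anticommuting generators
$\cc_1,\dots,\cc_n$ with $\cc_a^2=1$. Put $\cY_n=\F\s_n$ in the linear case and
$\cY_n=\Cl_n\rtimes\F\s_n$ in the spin case. The assignment
$t_{ab}\mapsto(\cc_a-\cc_b)(a,b)/\sqrt{-2}$ gives an isomorphism
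$\cT_n\otimes\Cl_n\cong\cY_n$, and similarly for each subgroup of $\s_n$
\cite[\S13.2]{K}. So the irreducible modules of $\cT_n$ and of $\cY_n$
correspond bijectively, compatibly with restriction.

Now let $p>0$. Let $V$ be the natural module for $GL_n$ (linear case) or $Q(n)$
(spin case), and let $L(\la)$ be the irreducible polynomial module whose highest
weight $\la$ is a partition of $n$. The Schur functor takes $L(\la)$ to its
$(1^n)$-weight space $N(\la)$. This is non-zero exactly when $\la$ is
\emph{restricted}, which means:
\begin{itemize}
\item in the linear case, $\la_i-\la_{i+1}<p$ for all $i$;
\item in the spin case, $0<\la_i-\la_{i+1}\leq p$ when $p\nmid\la_i$, and
$\la_i-\la_{i+1}<p$ when $p\mid\la_i$.
\end{itemize}
The non-zero $N(\la)$ are the irreducible $\cY_n$-modules, and for these
$L(\la)$ is a quotient of $V^{\otimes n}\otimes_{\cY_n}N(\la)$. See
\cite[\S6]{Gr} and \cite{BK3}.

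Let $D(\la)$ be the corresponding $\cA_n$-module. In the linear case
$D(\la)=D^{\la'}\otimes\sgn$ in the notation of \cite{Ja}. In the spin case the
labelling agrees with that of \cite{K,KMT2}, by \cite[Theorem B]{KS}. The
modular branching rules \cite[\S\S11.2, 22.3]{K} imply:
\begin{equation}\label{ECrystal}
\parbox{0.8\textwidth}{an irreducible module of degree $m$ embeds in the
restriction of at most $p$ irreducible modules of degree $m+1$.}
\end{equation}

\section{Branching}

Throughout this section $p>0$.

\subsection{Composition factors of some restrictions}

\begin{Lemma}\label{LDelete}
Let $\la$ be a restricted partition of $n$.
\begin{enumerate}[\rm(i)]
\item If deleting one part $t$ from $\la$ leaves a restricted partition $\mu$,
then $D(\mu)$ is a composition factor of $D(\la)\da_{\s_{n-t}}$. In the linear
case with $t=\la_1$, it is a submodule.
\item If $\la_1<t\leq n$, then $\sum_{g\in\s_t}g$ kills $N(\la)$. In the spin
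case so does $\sum_{g\in\s_t}\sgn(g)g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\nu=(t,1^{n-t})$, and let $v_1,\dots,v_n$ be the standard even weight
vectors of $V$.

(i) The weight space $(V^{\otimes n})_\nu$ is generated over $\cY_n$ by
$v_1^{\otimes t}\otimes v_2\otimes\dots\otimes v_{n-t+1}$. Therefore
$L(\la)_\nu$ is a quotient of $N(\la)$ as a $\cY_{n-t}$-module.

Let $L_t$ be the sum of the weight spaces of $L(\la)$ with first entry $t$. It
is a polynomial module of degree $n-t$ for $GL_{n-1}$ or $Q(n-1)$, and its image
under the Schur functor is $L(\la)_\nu$. The weights of $L(\la)$ are permuted by
$\s_n$ and dominated by $\la$, so $\mu$ is a maximal weight of $L_t$. Hence
$L(\mu)$ is a composition factor of $L_t$, which proves the first claim. In the
linear case with $t=\la_1$ we have $L_t\cong L(\mu)$ by \cite[II.2.11]{Jan}.
Then $D(\mu)$ is a quotient of the restriction, and so a submodule by
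self-duality.

(ii) The symmetrizer acts on $(V^{\otimes n})_{(1^n)}$ as a composite of
$\cY_n$-homomorphisms through $(V^{\otimes n})_\nu$. So it acts on $N(\la)$
through $L(\la)_\nu=0$. For the second claim, conjugate by $\cc_1\cdots\cc_t$.
\end{proof}

For the linear case of the next lemma, compare \cite{BaK}.

\begin{Lemma}\label{LFaithful}
Given $p$ and $m$, the algebra $\cA_m$ acts faithfully on $D(\la)$ whenever
$\la_1$ is sufficiently large.
\end{Lemma}
\begin{proof}
Put $q=p-1$ in the linear case and $q=p$ in the spin case. We first show that
some restriction of $D(\la)$ has a composition factor $D(\mu)$, where
$\mu=(x,x-q,x-2q,\dots)$ and $x\geq\la_1-p$, with $p\nmid x$ in the spin case.

In the linear case, let $i\geq2$ be maximal with $\la_i>0$ and
$\la_{i-1}-\la_i<p-1$. The last nodes of rows $i,i+1,\dots$ all have the same
residue, and no addable node below row $i$ has this residue. So the last node of
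row $i$ is normal. Removing it leaves a restricted partition, which labels a
composition factor \cite{KBr}. Repeat until no such $i$ exists.

In the spin case the same procedure, based on \cite[Theorem A]{KS}, is carried
out in the first lemma of \cite[\S9.2]{KMT2}. It gives the label
$(\la_1,\la_1-p,\dots)$ if $p\nmid\la_1$, and the label
$(\la_1,\la_1-p+1,\la_1-2p+1,\dots,1)$ if $p\mid\la_1$. In the second case
delete the first part by Lemma~\ref{LDelete}.

Now $\mu$ is a $p$-core, respectively a $p$-bar core. So $D(\mu)$ is projective,
and is the reduction of a complex irreducible module, with character $\chi$ say.
As $\la_1\to\infty$, the longest row and column of $\mu$ are $o(|\mu|)$. In the
linear case this gives $\chi(g)/\chi(1)\to0$ for each fixed permutation
$g\neq1$, by \cite{VK}. The same follows in the spin case by tensoring with the
basic module and using \eqref{EStem} and the facts preceding it.

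So for large $\la_1$, the restriction of $\chi$ to degree $m$ has positive inner
product with the Brauer character of every irreducible $\cA_m$-module. Every
indecomposable projective $\cA_m$-module is then a summand of $D(\mu)$, and
$\cA_m$ acts faithfully.
\end{proof}

\subsection{Stable modules}\label{SSStable}
In this subsection $p$ is odd and we are in the linear case. For an irreducible
module $E$, let $h^-(E)$ be the largest $t$ such that
$\sum_{g\in\s_t}\sgn(g)g$ does not kill $E$, and put
$h^+(E)=h^-(E\otimes\sgn)$. Thus $h^-(D^\mu)$ is the number of parts of $\mu$.
Neither invariant increases when we pass to a composition factor of a
restriction.

A \emph{descendant} of $E$ is an irreducible submodule of some $E\da_{\s_j}$.
This relation is transitive. For $T\geq1$, call $E$ \emph{$T$-stable} if each of
its descendants of degree at least $T$ has the same pair $(h^-,h^+)$ as $E$.

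\begin{Lemma}\label{LDrift}
Given $h$, there is $C=C(p,h)\geq1$ with the following property. If $E$ is
$T$-stable of degree at least $CT$ and $h^\pm(E)\leq h$, then
$h^-(E)\neq h^+(E)$.
\end{Lemma}
\begin{proof}
Suppose that $h^-(E)=h^+(E)$. We may assume that the common value is $h$. Let
$D^\mu$ be a descendant with $|\mu|\geq T$, so that $\mu$ has $h$ parts. By
Lemma~\ref{LDelete}(i), removing the first column of $\mu$ gives a descendant.
Removing $\mu_h$ columns lowers $h^-$, so stability forces
\begin{equation}\label{ERect}
|\mu|-h\mu_h<T .
\end{equation}

Now let $|\mu|\geq h(T+p)$. Then $\mu_h\geq p$, so every segment of the $p$-rim
of $\mu$ has $p$ nodes. Let $I\mu$ be $\mu$ with its $p$-rim removed, and put
$J\mu=I\mu+(1^h)$. By Xu's algorithm for the Mullineux map (\cite{Xu,FK}, see
also \cite[\S1.2]{Fa}), the label of $D^{J\mu}\otimes\sgn$ is the label of
$D^\mu\otimes\sgn$ with its first column removed. That column has $h$ nodes. So
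$D^{J\mu}$ is a descendant of degree $|\mu|-h$, and $D^{I\mu}$ is a descendant
of degree $|\mu|-2h\geq T$.

Put $\beta_i=\mu_i-i$, and let $a=a(\mu)$ be the number of $i\leq h$ with
$\beta_i>\beta_1-p$. The first segment of the $p$-rim occupies exactly the rows
$1,\dots,a$. So $I$ removes exactly $p$ nodes from these rows, and replaces
$\beta_1,\dots,\beta_a$ by $\beta_2,\dots,\beta_a,\beta_1-p$. In particular
$a(I\mu)\geq a(\mu)$.

Starting from $E$, apply $I$ for as long as the degree is at least $h(T+p)$.
Consider $u$ consecutive steps with the same value of $a$. The first $a$ rows
lose $up$ nodes, while the whole partition loses $2uh$. By \eqref{ERect}, the
number of nodes in the first $a$ rows minus $a|\mu|/h$ always lies in $[0,T)$.
Hence $u\,|p-2a|<T$. As $p$ is odd, $u<T$. There are at most $h$ values of $a$,
so there are fewer than $hT$ steps. The degree of $E$ is therefore less than
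$h(T+p)+2h^2T$.
\end{proof}

\begin{Lemma}\label{LRegular}
Given $h$ and $\eta>0$, the following holds for all sufficiently large $d$. Let
$E$ be irreducible of degree $d$ with $h^\pm(E)\leq h$. Then there are disjoint
sets $X_1,\dots,X_t$, a number $T\geq p$, and an irreducible submodule
$E_1\boxtimes\dots\boxtimes E_t$ of
$E\da_{\s_{X_1}\times\dots\times\s_{X_t}}$ such that:
\begin{enumerate}[\rm(i)]
\item the $X_i$ cover all but at most $2\eta d$ points, and
$(t+1)^2T\leq\eta d$;
\item each $E_i$ is $T$-stable, and $h^-(E_i)\neq h^+(E_i)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We proceed in stages. At each moment we have a set partition of the $d$ points,
together with an irreducible submodule $\boxtimes_XE_X$ of the restriction of
$E$ to the corresponding Young subgroup. We start with a single set. Put
\[
\Phi=\sum_X|X|\,\big(h^-(E_X)+h^+(E_X)\big)\in[0,2hd].
\]

Suppose that a stage begins with $t$ sets, which we call old. Put
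$T=\eta d/(C(t+1)^2)$, with $C$ as in Lemma~\ref{LDrift}. Suppose that some old
$E_X$ is not $T$-stable. Then there are $Y\subset X$ with $|Y|\geq T$ and an
irreducible submodule $E'\boxtimes E''$ of
$E_X\da_{\s_Y\times\s_{X\setminus Y}}$, such that $h^-+h^+$ is smaller for $E'$
than for $E_X$. Declare $(Y,E')$ to be new, and replace the old pair $(X,E_X)$
by the old pair $(X\setminus Y,E'')$. This lowers $\Phi$ by at least $|Y|$.
After at most $C(t+1)^2/\eta$ such moves all the old modules are $T$-stable.

If the new sets have total size more than $\eta d$, begin another stage.
Otherwise stop. There are at most $2h/\eta+1$ stages, so $t$ stays bounded in
terms of $p,h,\eta$. In particular $T\geq p$ throughout when $d$ is large.

At the last stage discard the new sets, and also the old sets of size less than
$CT$. This discards at most $\eta d+tCT\leq2\eta d$ points.
Lemma~\ref{LDrift} applies to the remaining modules.
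\end{proof}

\section{Special endomorphisms and reduction lemmas}

\subsection{Difference operators}\label{SSDiff}
Let $\partial_{ab}$ be the operator $x\mapsto x-(a,b)\cdot x$ on $\cA_n$, where
the dot denotes conjugation. These operators preserve annihilators, and those
attached to disjoint pairs commute. A product $\partial$ of such operators, for
disjoint pairs, kills every permutation whose support misses one of the pairs.

Put $s=2$ in the linear case and $s=3$ in the spin case. For an $s$-subset $E$
of $\Omega$, let $w_E$ be the transposition on $E$ if $s=2$, and $\ka_E$ if
$s=3$. These elements are even, and $g\cdot w_E=w_{gE}$. Define
\[
y=\partial_{1,s+1}\cdots\partial_{s,2s}\,w_{\{1,\dots,s\}}\in\cA_6 .
\]
If $p\neq2$, the $w_E$ act on a ground module as one scalar, so $y$ kills it.
The converse holds for all $p$.

\begin{Lemma}\label{LDetect}
Let $n\geq7$. An irreducible $\cA_n$-module $D$ killed by $y$ is a ground
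module.
\end{Lemma}
\begin{proof}
Distinct letters denote distinct points.

\step{Case 1: the linear case.}
On $D$ we have $(a,c)+(b,d)=(a,d)+(b,c)$. If $p\neq2$, squaring gives
$(a,c)(b,d)=(a,d)(b,c)$, so $\A_n$ acts trivially. If $p=2$, squaring
$(a,c)+(a,d)=(b,c)+(b,d)$ gives $\ka_{acd}=\ka_{bcd}$. Then all the $\ka_E$
coincide, so they act as a scalar, which is $0$ or $1$. Accordingly $D$ is
trivial or basic.

\step{Case 2: the spin case.}
Write $[x,x']=xx'-x'x$ and $\{x,x'\}=xx'+x'x$. We need two identities in
$\cT_n$:
\begin{align}
\ka_{acu}-\ka_{bcu}-\ka_{adu}+\ka_{bdu}
 &=-t_{ab}t_{cd}\,[\ka_{abu},\ka_{cdu}],\label{EId1}\\
\{\ka_{abu},\ka_{abv}\}&=-\ka_{auv}-\ka_{buv}.\label{EId2}
\end{align}

For \eqref{EId1}, note that $\ka_{abu}=\{t_{ab},t_{bu}\}$ and that
\[
\theta_{abu}:=t_{ab}+t_{bu}+t_{ua}=t_{ab}(1+\ka_{abu}).
\]
Computing $-\{\theta_{abu},\theta_{cdu}\}$ from these two expressions gives the
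two sides of \eqref{EId1}.

The left side of \eqref{EId2} is a sum of four terms $g+g^{-1}$. In two of them
$g$ lifts a double transposition, so $g^{-1}=-g$. The other two are
$\pm\ka_{auv}$ and $\pm\ka_{buv}$. Evaluating on the complex basic module shows
that both signs are minus.

From now on we work with operators on $D$. As $y$ kills $D$, the left side of
\eqref{EId1} does not depend on $u$. So neither does
$Z(ab|cd):=[\ka_{abu},\ka_{cdu}]$. Take the commutator of \eqref{EId2} with
$\ka_{cdu}$. The left side becomes
\[
\{Z(ab|cd),\ka_{abv}\}=\{[\ka_{abv},\ka_{cdv}],\ka_{abv}\}
=[\ka_{abv}^2,\ka_{cdv}]=Z(ab|cd).
\]
Therefore $Z(ab|cd)+Z(av|cd)+Z(bv|cd)=0$.

Combining this relation for the four triples in a $4$-set, and using $p\neq2$,
we see that $Z(\,\cdot\,|cd)$ takes equal values on disjoint pairs. Since
$n-2\geq5$, it is constant. The same holds in the second argument. As $Z$ is
antisymmetric, $Z=0$.

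Thus $\ka_E$ and $\ka_{E'}$ commute when $|E\cap E'|\leq1$. By \eqref{EId1} we
also have $\ka_{acu}=\ka_{bcu}+\ka_{adu}-\ka_{bdu}$, and this commutes with
$\ka_{acv}$. So all the $\ka_E$ commute.

Let $\alpha_1,\dots,\alpha_4\in\{2,-1\}$ be the eigenvalues of the four $\ka_E$
inside a $4$-set on a common eigenvector. By \eqref{EId2},
$2\alpha_1\alpha_2=-\alpha_3-\alpha_4$ for every ordering. Suppose that $p\neq3$.
If exactly one $\alpha_i$ is $2$ we get $-4=2$, and if at least two are we get
$8\in\{-4,-1,2\}$. Both are impossible. So every $\alpha_i$ is $-1$, and this is
automatic for $p=3$. The commuting operators $\ka_E+1$ are therefore nilpotent.
Their common kernel is a non-zero submodule, so $D$ is basic.
\end{proof}

\subsection{Reduction lemmas}
For the rest of this section $D$ is an irreducible $\cA_n$-module.

\begin{Lemma}\label{LRank}
If $\de(D)>6r$, then $y^{[r]}D\neq0$ and $e^{[r]}D\neq0$.
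\end{Lemma}
\begin{proof}
Let $u=y$ or $e$, and suppose that $u^{[j]}D\neq0=u^{[j+1]}D$ with $j<r$. Then
$u^{[j]}D$ is a submodule for the algebra on the last $n-6j\geq7$ points, and a
copy of $u$ kills it. By Lemma~\ref{LDetect} or \eqref{Ee} it contains a ground
module. So $\de(D)\leq6j$, a contradiction.
\end{proof}

\begin{Corollary}\label{CDescend}
Let $\de(D)>6r$ and $6r\leq m\leq n$. Then $D\da_{\s_m}$ has a composition
factor $D_1$ with the following property. In the spin case, $\de(D_1)\geq r$. In
the linear case, if $D_1$ or $D_1\otimes\sgn$ is $D^\mu$, then $m-\mu_1\geq r$.
\end{Corollary}
\begin{proof}
The idempotent $e^{[r]}$ does not kill $D$, so it does not kill some composition
factor $D_1$. Apply Lemma~\ref{LKill}, noting that $D^\mu$ is a composition
factor of the module induced from the trivial $\s_{\mu_1}$-module.
\end{proof}

Let $\cE$ be a family of $s$-subsets of $\Omega$. Call $\cE$ \emph{$r$-sparse}
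if some set of $2sr$ points contains exactly $r$ members of $\cE$, and these
members are pairwise disjoint. Put
\[
z_j(\cE)=\sum w_{E_1}\cdots w_{E_j},
\]
the sum being over all sets of $j$ pairwise disjoint members of $\cE$.

\begin{Lemma}\label{LSparse}
Let $\cE$ be $r$-sparse and let $\de(D)>6r$. Then $z_0(\cE),\dots,z_r(\cE)$ are
linearly independent on $D$. If $K\leq\s_n$ preserves $\cE$, then
$\ell_K(D)^2>r$.
\end{Lemma}
\begin{proof}
Let $E_1,\dots,E_r$ be the members in the given set. Pair each of their points
$a$ with its own point $a'$ among the other $sr$ points of the set. Let
$\partial^{(j)}$ be the product of the $\partial_{aa'}$ for
$a\in E_1\cup\dots\cup E_j$.

A term survives $\partial^{(j)}$ only if its support meets all $sj$ pairs. So
$\partial^{(j)}z_i(\cE)=0$ for $i<j$. A surviving term of $z_j(\cE)$ is
supported inside the given set, so it is $w_{E_1}\cdots w_{E_j}$. Thus
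$\partial^{(j)}z_j(\cE)$ is conjugate to $y^{[j]}$, which does not kill $D$ by
Lemma~\ref{LRank}. This proves independence. Now use \eqref{EEnd}.
\end{proof}

\subsection{Sums of cycles}\label{SSCycles}
Two kinds of subgroups need different invariants. Call $j\geq2$
\emph{admissible} if it is even in the linear case and odd in the spin case.

For $K=\s_\De\times\s_{\De^c}$ with $|\De|,|\De^c|\geq j$, let $z_j$ be the sum
of the $j$-cycles in $\s_\De$. Choose a $j$-subset $\Gamma$ of $\De$, and pair
its points with distinct points of $\De^c$.

Write $\W_{a,b}=\s_a\wr\s_b<\s_{ab}$. In the spin case, let $K=\W_{2,b}$ with
blocks $\{2i-1,2i\}$ and $b\geq3j$. Let $z_j$ be the sum of the $K$-conjugates
of
\[
g_j=(1,3,\dots,2j-1)(2,4,\dots,2j).
\]
Put $\Gamma=\{1,\dots,2j\}$, and pair its points with points from $2j$ distinct
further blocks.

In both situations $z_j$ is $K$-invariant and even. Let $x_j$ be the sum of its
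terms with support $\Gamma$, and let $\partial^{(j)}$ be the product of the
difference operators for the chosen pairs. Comparing supports gives
\begin{equation}\label{ETri}
\partial^{(j)}z_i=0\quad(i<j),\qquad
\partial^{(j)}z_j=\partial^{(j)}x_j=:y_j .
\end{equation}
Up to conjugacy, $y_j$ is a non-zero element of $\cA_{4j}$ with coefficients
$0,\pm1$, and it does not depend on $n$.

\begin{Lemma}\label{LCycles}
Let $\F=\C$ and let $j$ be admissible. In the linear case, $y_j$ acts
non-trivially on some $S^\mu$ with at most two rows, on some $S^\mu$ with at most
two columns, and on some $S^\mu$ with $\mu$ a hook. In the spin case it acts
non-trivially on some $S(\mu)$ with at most two rows. Here $|\mu|=4j$.
\end{Lemma}
\begin{proof}
Let $X$ have basis $f_0,f_1$, with matrix units $E_{ab}\in\End X$. The vector
$f_0$ is even, and so is $f_1$ except where we say otherwise. Put $m=4j$.

In the linear case put $R=\End X$, and map $\cA_m$ to $R^{\otimes m}$ by place
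permutations. The constituents of $X^{\otimes m}$ have at most two rows. If
$f_1$ is taken to be odd, they are hooks. Two columns follow from two rows by
twisting with $\sgn$.

In the spin case put $R=\Cl_1\otimes\End X$, and use the map
\[
t_{ab}\mapsto\tfrac1{\sqrt2}(\cc_a-\cc_b)\otimes(a,b)
\in\Cl_m\otimes\End X^{\otimes m}=R^{\otimes m}.
\]
By \eqref{EStem}, the constituents of $\Cl_m\otimes X^{\otimes m}$ have at most
two rows. A permutation $g$ of odd order maps to $\gamma\otimes g$, where
$\gamma\cc_a=\cc_{ga}\gamma$. The scalar part $\gamma_0$ of $\gamma$ is a
normalized value of the basic character. So it is non-zero and depends only on
the cycle type.

In every case $\s_m$ acts on even elements by permuting the tensor factors.
Choose a homogeneous complement to $\C1$ in $R$, and project the factors in
$\Gamma$ onto it and the other factors onto $\C1$. This projection takes $y_j$
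and $x_j$ to the same element. So it suffices to show that $x_j$ has non-zero
image in $(R/\C1)^{\otimes\Gamma}$. Note that $E_{11}\equiv-E_{00}$ modulo
$\C1$.

\step{Case 1: $K=\s_\De\times\s_{\De^c}$, linear case.}
Take $\Gamma=\{1,\dots,j\}$. We compute the coefficient of
$E_{01}\otimes E_{10}\otimes E_{00}^{\otimes(j-2)}$. Let $g$ be a $j$-cycle with
$g^t1=2$, where $1\leq t<j$. Only one matrix entry of $g$ contributes. It is the
entry at the basis tensor with $f_1$ in the places $1,g1,\dots,g^{t-1}1$, and it
contributes $(-1)^{t-1}$. Each $t$ occurs $(j-2)!$ times and $j$ is even, so the
total is $(j-2)!$. If $f_1$ is odd, reordering gives a further sign
$(-1)^{t-1}$, and the total is $\pm(j-1)!$.

\step{Case 2: $K=\s_\De\times\s_{\De^c}$, spin case.}
Write $\gamma=\gamma_0(1+\frac12\sum\beta_{ab}\cc_a\cc_b+\cdots)$ with $\beta$
antisymmetric. The terms of degree one in $\gamma\cc_a=\cc_{ga}\gamma$ give
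$\beta_{a,ga}=-1$, and $\beta_{b,ga}=-\beta_{ba}$ for $b\neq a,ga$. So
$\beta_{12}=(-1)^t$ when $g^t1=2$. By the computation in Case 1, every $j$-cycle
contributes $-\gamma_0$ to the coefficient of
$\cc_1\cc_2\otimes E_{01}\otimes E_{10}\otimes E_{00}^{\otimes(j-2)}$.

\step{Case 3: $K=\W_{2,b}$.}
Let $\sigma_1,\sigma_2,\sigma_3\in\End X$ be the Pauli matrices. Take the scalar
part in the Clifford factor, and then apply the functional
\[
x\mapsto\sum_{i_1,\dots,i_j}\operatorname{tr}\big(x\cdot
\sigma_{i_1}\otimes\sigma_{i_1}\otimes\dots\otimes
\sigma_{i_j}\otimes\sigma_{i_j}\big).
\]
The composite is $\W_{2,j}$-invariant and factors through
$(R/\C1)^{\otimes\Gamma}$. Its value on $g_j$ is
$\gamma_0\sum\operatorname{tr}(\sigma_{i_1}\cdots\sigma_{i_j})^2$. For odd
$j\geq3$ each of these traces is $0$ or $\pm2\sqrt{-1}$, and not all of them are
$0$. So the value on $x_j$ is non-zero.
\end{proof}

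\begin{Lemma}\label{LLargeP}
For every $k$ there is $h=h(k)$ with the following property. Let
$K=\s_\De\times\s_{\De^c}$ with $|\De|,|\De^c|\geq h$, or let $K=\W_{2,n/2}$ in
the spin case. If $\ell_K(D)\leq k$ and $\de(D)\geq h$, then $0<p\leq h$ and
$D=D(\la)$ with $\la_1\leq h$.
\end{Lemma}
\begin{proof}
Put $J=2k^2+3$, $M=4J$ and $r=M^2+1$, and take $h>6r$. There are $k^2+1$
admissible $j\leq J$. By \eqref{EEnd} and \eqref{ETri}, one of the corresponding
$y_j$ kills $D$.

Consider a complex irreducible module of degree $6r$, with label $\mu$, which is
not killed by $y^{[r]}$. By Lemma~\ref{LKill} its depth exceeds $M^2$. In the
spin case this forces $\mu_2\geq M$. In the linear case it forces $\mu_2\geq M$,
or $\mu_2'\geq M$, or $\min(\mu_1,\mu_1')\geq M$. By branching and
Lemma~\ref{LCycles}, no $y_j$ with $j\leq J$ admissible kills this module.

This statement involves finitely many integral elements and finitely many
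modules. So it remains true, and $\cA_{6r}$ is semisimple, when $p=0$ or $p$
exceeds some $p_0(k)$. For such $p$, Lemma~\ref{LRank} then shows that no such
$y_j$ kills $D$. Hence $0<p\leq p_0(k)$. Finally $\cA_M$ does not act faithfully
on $D$, so Lemma~\ref{LFaithful} bounds $\la_1$.
\end{proof}

\section{Restrictions to maximal imprimitive subgroups}

In this section $D$ is an irreducible $\cA_n$-module.

\subsection{Restrictions to maximal intransitive subgroups}

\begin{Proposition}\label{PYoung}
For every $k$ there is $c$ with the following property. If $c\leq a\leq n/2$,
$\de(D)\geq c$ and $\ell_{\s_a\times\s_{n-a}}(D)\leq k$, then $0<p\leq c$ and
the label of $D$ is $c$-rectangular.
\end{Proposition}
\begin{proof}
Let $h$ be as in Lemma~\ref{LLargeP}, and put $q=kh^h$ and $c=2qh^2$. Then
$0<p\leq h$ and $D=D(\la)$ with $\la_1\leq h$. Suppose that two different values
$i$ and $j$ each occur more than $c$ times in $\la$.

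Set aside $qj$ parts equal to $i$, $qi$ parts equal to $j$, and one further copy
of every value that occurs. The remaining parts have sum at least
$n-2qij-h^2\geq a-qij$. Choose a collection $\Pi$ of them with sum $a-qij-b$,
where $0\leq b<h$.

For $0\leq u\leq q$, delete from $\la$ the collection $\Pi$, together with $uj$
parts equal to $i$ and $(q-u)i$ parts equal to $j$. The set of values never
changes, so all the intermediate partitions are restricted. By
Lemma~\ref{LDelete} we obtain $q+1$ non-isomorphic composition factors in degree
$n-a+b$.

Now pass $b$ times to an irreducible submodule of the restriction to the next
lower degree. By \eqref{ECrystal} we obtain at least $(q+1)/p^b>k$
non-isomorphic composition factors in degree $n-a$. This contradicts the bound
in \S\ref{SSAlg}.
\end{proof}

\subsection{Restrictions to wreath product subgroups}

\begin{Proposition}\label{PBlocks}
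Suppose that $K\leq\s_n$ preserves a family of at least $4r$ disjoint sets, each
of size at least $s$. If $\de(D)>6r$, then $\ell_K(D)^2>r$.
\end{Proposition}
\begin{proof}
Let $\cE$ consist of the $s$-subsets of these sets. Take $s$ points from each of
$r$ of the sets, and one point from each of $sr$ others. This shows that $\cE$
is $r$-sparse, and Lemma~\ref{LSparse} applies.
\end{proof}

This covers $\W_{a,b}$ for large $b$, except for $a=2$ in the spin case.

\begin{Proposition}\label{PMatch}
In the spin case, let $n=2b$ and $\ell_{\W_{2,b}}(D)\leq k$. Then $\de(D)$ is
bounded in terms of $k$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{LLargeP} we may assume that $0<p\leq h$ and $D=D(\la)$ with
$\la_1\leq h$. Let $N=N(\la)$, and let $\W=\W_{2,b}$. The module $N$ is a summand
of the outer tensor product of $D$ with the irreducible $\Cl_n$-module. So $N$
has length at most $2k$ over $\Cl_n\rtimes\F\W$.

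From now on $\s_n$ acts on $N$ through $\F\s_n\subset\cY_n$. By self-duality,
$N$ has a non-degenerate $\s_n$-invariant bilinear form
$\langle\cdot,\cdot\rangle$. For $S\subseteq\Omega$, let $\cc_S$ be the product
of the $\cc_a$ with $a\in S$. The group $\s_S$ acts on $\cc_S$ by $\sgn$.

Let $d$ be minimal such that $\s_{X_0}$ fixes a non-zero vector of $N$ for some
set $X_0$ of size $n-d$. On such a vector, each $\ka_E\in\cT_n$ with
$E\subseteq X_0$ acts as $-1$, by the formula for $t_{ab}$ in \S\ref{SSIrr}. As a
$\cT_n$-module, $N$ is a sum of copies of $D$. Hence $d\geq\de(D)$. We assume
that $d$ is large in terms of $k$, and put $\eta=1/(400k)$.

\step{Claim 1. There is a non-zero $\F\s_n$-submodule $U$ of the even or the odd
part of $N$ such that $\langle U,\cc_SU\rangle=0$ whenever $|S|>5\eta d$.}

The fixed space of $\s_{X_0}$ is a graded module for the symmetric group on the
other $d$ points. Choose a homogeneous irreducible submodule of it. By
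Lemma~\ref{LDelete}(ii) this satisfies $h^\pm\leq h$, so Lemma~\ref{LRegular}
applies. We obtain a homogeneous subspace
\[
Z\cong E_0\boxtimes E_1\boxtimes\dots\boxtimes E_t
\]
of $N$, which is a module for $\s_{X_0}\times\dots\times\s_{X_t}$ with $E_0$
trivial.

Multiplying $Z$ by $\cc_{X_i}$ twists $E_i$ by $\sgn$ and leaves the other
factors unchanged. So we may assume that for each $i$, all descendants of $E_i$
of degree at least $T$ have the same invariants $h_i^-<h_i^+$. For $i=0$ this
holds with $(h_0^-,h_0^+)=(1,p-1)$, since $T\geq p$. Put $U=\F\s_nZ$.

Suppose that $\langle gZ,\cc_Sg'Z\rangle\neq0$ with $g,g'\in\s_n$ and
$|S|>5\eta d$. At most $4\eta d$ points lie outside the $(t+1)^2$ sets
$gX_i\cap g'X_j$. So some $Y=S\cap gX_i\cap g'X_j$ has at least $T$ points. As
$\s_Y$-modules, $gZ$ and $g'Z$ are direct sums of copies of restrictions of
$E_i$ and $E_j$ respectively. The pairing therefore gives a non-zero
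homomorphism
\[
(E_j\otimes\sgn)\da_{\s_{|Y|}}\to E_i\da_{\s_{|Y|}}.
\]

An irreducible submodule of its image is a descendant of $E_i$ and a subquotient
of the left side. This gives $h_i^+\leq h_j^-$. An irreducible quotient of the
image is a descendant of $E_j\otimes\sgn$, by self-duality, and a subquotient of
the right side. This gives $h_j^+\leq h_i^-$. Thus
$h_i^+\leq h_j^-<h_j^+\leq h_i^-$, a contradiction. Claim 1 is proved.

\smallskip
Let $\tau_1,\dots,\tau_b\in\s_n$ be the transpositions of the blocks of $\W$.
Write $U=\bigoplus_jU_j$, where $U_j$ is the sum of the common eigenspaces on
which exactly $j$ of the $\tau_i$ act as $-1$. Each $U_j$ is $\W$-invariant.

\step{Claim 2. At least $d/6$ of the $U_j$ are non-zero.}

Let $E$ be an irreducible submodule of $U$. Multiplication by $\cc_X$ turns a
sign vector for $\s_X$ into a fixed vector, so $\de(E)\geq d$. Put
$r=\lfloor(d-1)/6\rfloor$. Since $3r\leq b$, the family $\cE$ of blocks is
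$r$-sparse in the sense of the linear case. By Lemma~\ref{LSparse}, the elements
$z_0(\cE),\dots,z_r(\cE)$ of $\F\s_n$ are linearly independent on $E$. They are
the elementary symmetric polynomials in the $\tau_i$, so they act as scalars on
each $U_j$. Hence at least $r+1\geq d/6$ of the $U_j$ are non-zero.

\smallskip
Now put $w=\lfloor5\eta d\rfloor$ and $M_j=\Cl_n\sum_{i\leq j}U_i$ for
$j\in\mathbb Z$. The $M_j$ form an increasing chain of
$\Cl_n\rtimes\F\W$-submodules, with union $\Cl_nU=N$. The element $\cc_S$
commutes with all but at most $|S|$ of the $\tau_i$. Together with Claim 1, this
gives
\[
\langle U_i,\Cl_nU_j\rangle=0\qquad\text{whenever }|i-j|>w .
\]
So a non-zero $U_i$ is orthogonal to $M_{i-w-1}$. By non-degeneracy it is not
orthogonal to $M_{i+w}$. Hence $M_{j-1}\neq M_j$ for some $j$ with
$|i-j|\leq w$. By Claim 2, the number of strict inclusions in the chain is at
least
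\[
\frac{d/6}{10\eta d+1}\geq\frac1{120\eta}>2k,
\]
a contradiction.
\end{proof}

\section{Restrictions to primitive subgroups}

\subsection{Modules of small dimension}
For stronger results in this direction see \cite{KLT}.

\begin{Lemma}\label{LSmall}
The following holds for all sufficiently large $m$. Let $D$ be an irreducible
$\cA_m$-module with $\dim D\leq2^{m^{2/3}}$. Then we are in the linear case, $D$
is irreducible over $\A_m$, and $D$ or $D\otimes\sgn$ is $D^\mu$ with
$d:=m-\mu_1\leq6m^{2/3}$. Moreover
\[
\de(D)\geq d\qquad\text{and}\qquad\dim D\geq\binom{m-2d}{d}.
\]
\end{Lemma}
\begin{proof}
The algebra $\cT_m$ contains a Clifford algebra of rank $\lfloor m/2\rfloor$.
This excludes the spin case.

Let $r$ be maximal with $e^{[r]}D\neq0$. Some composition factor of the
restriction to $(\s_6)^r$ is not killed by $e^{[r]}$, and by \eqref{Ee} it has
dimension at least $2^r$. So $r\leq m^{2/3}$. By \eqref{Ee} again, $e^{[r]}D$
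contains a one-dimensional $\s_{m-6r}$-module. After twisting, we may assume that
this module is trivial. Then $D=D^\mu$ with $d\leq6r$.

Let $u=1-(1,2)$ if $p\neq2$, and $u=e$ if $p=2$. By Lemma~\ref{LKill},
$u^{[d+1]}$ kills $D$. So in degrees at least $6(d+1)$, the restriction of $D$
has no sign submodule if $p\neq2$, and no basic submodule if $p=2$. It has no
trivial submodule in degrees above $\mu_1$. Thus $\de(D)\geq d$.

For $p\neq2$ this also shows that $D\not\cong D\otimes\sgn$, so $D$ is
irreducible over $\A_m$. For $p=2$, reducibility over $\A_m$ would require
$\mu_1-\mu_2\leq2$, by \cite{Be}.

For the dimension bound, fix disjoint sets $P$ and $P'$ of size $\mu_2$. For each
$d$-set $\Gamma$ disjoint from both, choose a $\mu$-tableau $t_\Gamma$ whose
lower rows are filled with $\Gamma$, and whose first row begins with $P$ and ends
with $P'$. Let $t_\Gamma^*$ be $t_\Gamma$ with every row reversed.

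The polytabloids of $t_\Gamma$ and $t_\Gamma^*$ have non-zero inner product, by
the proof of \cite[Lemma 10.4]{Ja}. For $\Gamma\neq\Gamma'$, the polytabloids of
$t_\Gamma$ and $t_{\Gamma'}^*$ have no tabloid in common, because
$(\Gamma\cup P)\cap(\Gamma'\cup P')$ has fewer than $d$ points. So the Gram
matrix of $S^\mu$ has rank at least $\binom{m-2d}{d}$.
\end{proof}

\subsection{Primitive groups}

\begin{Lemma}\label{LPrimGps}
There is an absolute constant $C$ with the following property. Let $m>C$, and
let $K<\s_m$ be primitive with $K\not\geq\A_m$. Then $|K|\leq50m^{\sqrt m}$, and
one of the following holds:
\begin{enumerate}[\rm(a)]
\item $|K|\leq m^C$;
\item $K$ preserves a regular graph of valency between $1$ and $m^{9/10}$;
\item $K\leq P\Gamma L_N(q)$ acts on a set of $j$-dimensional subspaces, where
$j\leq C$ and $m\geq\max(q,q^{jN-C})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
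The bound on $|K|$ is from \cite{Ma}. We go through the O'Nan--Scott theorem
\cite{LPS}.

An affine group satisfies (c) with $j=1$. A subgroup of a wreath product in
product action preserves a Hamming graph, so it satisfies (b). A group of simple
diagonal type with socle $S^b$ satisfies (a) if $b=2$. If $b\geq3$, join two
points when an element of one simple factor takes one to the other. The valency
is at most $b|S|$ and $m=|S|^{b-1}$, so (b) holds.

Let $K$ be almost simple. By \cite{Li}, one of the following holds: $|K|<m^9$;
the socle is alternating and acts on subsets or on uniform partitions; the socle
is classical and acts on an orbit of subspaces of its natural module $\F_q^N$; or
the socle is $PSL_N(q)$ and acts on pairs of subspaces of complementary
dimensions. Here the action of a symplectic group on quadratic forms is viewed as
a subspace action of an orthogonal group.

For an alternating socle, join two points when they differ by a transposition.
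For pairs of subspaces, join two pairs when they share a member. In both cases
(b) holds, provided in the second case that $N$ is large. If $N$ is bounded, then
(a) holds. So we may assume that $N$ is large and that $K$ acts on subspaces.

The socle has $O(q^{2N})$ long root elements. If $m\geq q^{3N}$, join each point
to its other images under these elements, and (b) holds. So let $m<q^{3N}$, and
let $j\leq N/2$ be the dimension or the codimension of the subspaces. The
standard counts of subspaces give $m\geq q^{jN-3j^2/2-j-O(1)}$. So $j$ is
bounded. After passing to the dual space if necessary, (c) holds.
\end{proof}

\begin{Proposition}\label{PPrim}
For every $k$ there is $c$ with the following property. Let $m>c$, let $K<\s_m$
be primitive with $K\not\geq\A_m$, and let $D$ be an irreducible $\cA_m$-module
with $\ell_K(D)\leq k$. Then we are in the linear case, and $D$ or
$D\otimes\sgn$ is $D^\mu$ with $m-\mu_1\leq c$.
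\end{Proposition}
\begin{proof}
We have $\dim D\leq2k\sqrt{|K|}$, so Lemma~\ref{LSmall} applies for large $m$.
We may assume that $D=D^\mu$, and we have to bound $d=m-\mu_1$. For
$1\leq d_0\leq d$, that lemma gives
\begin{equation}\label{EDim}
\dim D\geq\binom{m-2d}{d_0}\geq\Big(\frac m{2d_0}\Big)^{d_0}\geq m^{d_0/4}.
\end{equation}

\step{Case (a).} Here \eqref{EDim} with $d_0=d$ bounds $d$.

\step{Case (b).} Let $v$ be the valency and put $r=k^2$. For large $m$ we have
$8r(v+1)<m$. So any $4r$ vertices, together with their neighbours, meet fewer
than $mv/2$ edges, and hence miss some edge. A greedy choice shows that the set
of edges is $r$-sparse. By Lemma~\ref{LSparse}, $d\leq\de(D)\leq6r$.

\step{Case (c).} The module $D$ is a composition factor of the permutation module
on ordered $d$-tuples of points. Each tuple spans a subspace $W$ of some
dimension $u\leq\min(jd,N)$. As a $K$-module, the permutation module is therefore
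a direct sum of modules induced from the stabilizers of such subspaces $W$, where
the stabilizer acts through $P\Gamma L(W)$. There are at most $4q^{u(N-u)}$
subspaces of dimension $u$, and $|P\Gamma L_u(q)|\leq q^{u^2}$. So every
composition factor has dimension at most $4q^{uN-u^2/2}$ for one of these $u$.

Put $d_0=\min(d,\lfloor N/j\rfloor)$. The function $uN-u^2/2$ increases on
$[0,N]$, so
\[
\dim D\leq4k\,q^{\,jd_0N-j^2d_0^2/2+j^2/2}.
\]
Comparing with \eqref{EDim} and using $m\geq q^{jN-C}$, we get
\[
q^{\,d_0^2/2-Cd_0-C^2/2}\leq4k(2d_0)^{d_0}.
\]
So $d_0$ is bounded in terms of $k$. If $d_0=d$ we are done. Otherwise $N$ is
bounded in terms of $k$. Then $|K|\leq m^{N^2}$, and we finish as in Case (a).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{TA}}
Let $D$ be an irreducible $\cA_n$-module containing $L$. For $K\leq\s_n$, let
$\ell(K)$ be the composition length of $L$ over $\pi^{-1}(K)$. This number does
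not increase when $K$ is enlarged. By Clifford's theorem,
$\ell(K_0)\leq[K:K_0]\,\ell(K)$ for $K_0\unlhd K$. By \S\ref{SSAlg}, we have
$\ell_K(D)\leq2\ell(K)$ if $K$ contains an odd permutation, or if $D\da_G$ is
irreducible.

\step{Claim. For every $k$ there is $f=f(k)$ such that the following hold
whenever $\ell(K)\leq k$ and $\de(D)>f$.}
\begin{enumerate}[\rm(1)]
\item $K$ preserves no family of more than $f$ disjoint sets of size at least
$2$.
\item If $K$ stabilizes a set $\De$ with $|\De|>f$ and acts primitively on it,
then the group induced on $\De$ contains $\A_\De$.
\item If $K$ stabilizes a set $\De$ with $|\De|,|\De^c|>f$, then $0<p\leq f$ and
the label of $D$ is $f$-rectangular.
\end{enumerate}

For (1), apply Proposition~\ref{PBlocks} to the stabilizer of the subfamily of
sets of size at least $s$. This bounds the number of such sets. In the spin case
it remains to bound the number $b$ of sets of size $2$. Up to conjugacy,
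$K\leq\W_{2,b}\times\s_{n-2b}$. By \eqref{EFactor}, every composition factor
$D_1$ in degree $2b$ has $\ell_{\W_{2,b}}(D_1)\leq4k$. So it has bounded depth,
by Proposition~\ref{PMatch}. This contradicts Corollary~\ref{CDescend} if $b$ and
$\de(D)$ are large.

For (2), suppose that the induced group $K_1$ does not contain $\A_\De$, and put
$K_2=K_1\times\s_{\De^c}$. If $K_2\leq\A_n$, then $|\De^c|\leq1$ and
$\dim D\leq2k\sqrt{|K_1|}$. In that case $D\da_G$ is irreducible, by
Lemmas~\ref{LPrimGps} and \ref{LSmall}. So in every case $\ell_{K_2}(D)\leq2k$.
Now \eqref{EFactor} and Proposition~\ref{PPrim} contradict
Corollary~\ref{CDescend} if $f$ is large.

Part (3) follows from Proposition~\ref{PYoung}. The Claim is proved.

\smallskip
Now let $K=\pi(H)$, so that $\ell(K)\leq k$. We may assume that $\de(D)$ exceeds
every constant below, since otherwise (ii) holds. Put $f_0=f(k)$.

On each orbit of $K$ of size at least $2$, choose a system of minimal blocks of
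size at least $2$. A primitive orbit counts as one block. By (1) there are at
most $f_0$ blocks in all. Pairing up the fixed points of $K$, we also see that
there are at most $2f_0+1$ of these.

Let $K_0\unlhd K$ consist of the elements that stabilize every block and induce
an even permutation on it. Its index is at most $i_0=2^{f_0}f_0!$, so
$\ell(K_0)\leq i_0k$. Put $f_1=\max(f(i_0k),i_0,6)$. Let $\De_1,\dots,\De_r$ be
the blocks of size greater than $f_1$. They cover all but boundedly many points.
Since $n\geq\de(D)$, we have $r\geq1$.

The stabilizer of $\De_i$ in $K$ contains $K_0$ and is primitive on $\De_i$. By
(2), it induces a group containing $\A_{\De_i}$. The group induced by $K_0$ is a
normal subgroup of this of index at most $i_0$, so it equals $\A_{\De_i}$.

Thus $K_0$ induces a subdirect product in
$P=\A_{\De_1}\times\dots\times\A_{\De_r}$. Suppose that this is a proper
subgroup. By Scott's lemma \cite{Sc}, its image in some
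$\A_{\De_i}\times\A_{\De_j}$ is then the graph of an isomorphism. The degrees
exceed $6$, so this isomorphism comes from a bijection $\De_i\to\De_j$. Then
$K_0$ preserves a family of more than $f_1$ disjoint pairs, contrary to (1). So
$K_0$ induces all of $P$.

Let $K_1\unlhd K_0$ be the kernel of the action on the other blocks. These blocks
have size at most $f_1$, so $K_0/K_1$ has no composition factor $\A_{\De_i}$.
Hence $K_1$ still induces all of $P$, that is, $K_1=P$. Therefore $P\unlhd K$,
and $[K:P]$ is bounded in terms of $k$.

If $r=1$, then (i) holds. If $r\geq2$, apply (3) to $K_0$ and $\De_1$ to obtain
(iii).\qed

\subsection{Proof of the Corollary}
There are at most $c(c+1)^c$ partitions of $n$ which are $c$-rectangular. So it
suffices to bound the number of modules $D$ of a given depth $d\leq c$.

Such a $D$ is a quotient of $M=B\ua^{\s_n}$ for one of at most two ground modules
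$B$. By self-duality $D$ is also a submodule of $M$, so it is the image of an
endomorphism. Non-isomorphic modules $D$ give linearly independent endomorphisms.
By Mackey's theorem $\dim\End M$ is bounded in terms of $d$. Indeed, the number
of double cosets is bounded, and lowering the degree by one at most doubles the
length of a ground module \cite{Wa}.\qed

\subsection{Proof of Theorem \ref{TB}}
Let $K=\pi(H)$, so that $\ell_K(D)\leq2k$. By Lemma~\ref{LDetect}, $yD\neq0$. Let
$R_1$ and $R_2$ be the numbers of orbits of $K$ on points and on $2$-subsets, and
put $Q=12k^2+1$.

Call an orbit on $2$-subsets \emph{thin} if each point lies in at most $n/(10Q)$
of its members. At most $10QR_1$ orbits are not thin. Suppose that
$R_2\geq11QR_1$. Then some point is covered by $Q$ thin orbits. Their union is a
$K$-invariant graph of maximal valency at most $n/10$. Its connected $s$-subsets
form at least $Q/3>4k^2$ orbits $\cE_1,\cE_2,\dots$.

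Take $E\in\cE_i$. Since $n>10$, we can choose $s$ further points, none of them
adjacent to a point of $E$ or to another of them. Pair them with the points of
$E$. The corresponding product of difference operators takes $z_1(\cE_i)$ to a
conjugate of $y$, and kills $z_1(\cE_j)$ for $j\neq i$. So the $z_1(\cE_i)$ are
linearly independent on $D$, contrary to \eqref{EEnd}.

Hence $\binom{R_1}2\leq R_2<11QR_1$. This gives $R_1\leq22Q+1$ and
$R_2<10^5k^4$.\qed

\subsection{Examples}\label{SSEx}

\begin{Example}
Let $p=0$. A Specht module labelled by a square partition is irreducible over
$\s_{n-1}$, so case (i) of Theorem~\ref{TA} is needed. A module of depth $d$ is a
summand of some $B\ua^{\s_n}$, with $B$ a ground module of degree $n-d$. By
Mackey's theorem and the branching rule, its length over $\s_a\times\s_{n-a}$ is
bounded in terms of $d$. So case (ii) cannot be made smaller.
\end{Example}

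\begin{Example}
Let $p\geq5$ and $n=2m$. Let $T(i)$ be the indecomposable tilting $SL_2$-module
of highest weight $i$. For partitions with at most two rows, the multiplicity of
$D^\mu\boxtimes D^\nu$ in the restriction of $D^\la$ equals the multiplicity of
$T(\la_1-\la_2)$ as a summand of $T(\mu_1-\mu_2)\otimes T(\nu_1-\nu_2)$, see
\cite{BK1}. The module $T(0)$ is a summand of $T(i)\otimes T(j)$ exactly when
$i=j\leq p-2$, and then it occurs once.

So $D^{(m,m)}$ has at most $(p-1)/2$ composition factors over every
$\s_a\times\s_{n-a}$, and hence over $\W_{m,2}$. In degrees at least $p$, none of
its restrictions has a trivial or sign composition factor. Its depth therefore
exceeds $n-p$, and case (iii) is needed.
\end{Example}

\end{document}
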